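\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}

\title{Pointed hyperelliptic curves in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, the moduli space $H_{g,n}$ of hyperelliptic
curves of genus $g$ with $n$ marked points is of general type once
$n\geq 4g+6$. We prove that in characteristic two it is unirational
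for every $g$ and every $n$. For $n\geq g+2$ it is birational to a
unipotent group over a rational function field, and it has a purely
inseparable parametrization defined over $\F_2$. The same method
proves unirationality for pointed Artin--Schreier curves of any
ramification type, in any positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A variety is \textit{unirational} if it is dominated by a projective
space. For a moduli space, this means that a general object can be
written down using free parameters. In characteristic zero, the
property is typically lost as marked points are added, because the
moduli space acquires pluricanonical forms.

The space $H_{g,n}$ of $n$-pointed hyperelliptic curves of genus
$g\geq 2$ is a case where this transition is completely understood
over $\C$. It is rational for $n\leq 4g+4$ by work of Casnati
\cite{Casnati} (see also \cite{Benzo}). By work of Schwarz
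\cite{Schwarz} and of Barros and Mullane \cite{BM}, it is not uniruled
for $n\geq 4g+5$, and it is of general type for $n\geq 4g+6$.

In characteristic $p$, pluricanonical forms only obstruct separable
parametrizations, as Shioda's unirational surfaces of general type
show \cite{Shioda}. Using Frobenius eigenvalues instead, Sawin proved
that $\overline{M}_{1,n}$ is not uniruled when $n\geq p\geq 11$
\cite{Sawin}. He asked whether, in some fixed characteristic,
$\overline{M}_{1,n}$ can be uniruled or unirational for infinitely
many $n$, and whether $\overline{M}_g$ can be uniruled for infinitely
many $g$.

In this paper, we answer the analogue of the first question for
hyperelliptic curves of arbitrary genus. In characteristic two, the
transition seen over $\C$ never takes place.

\begin{theorem}
\label{thm:intro_main}
Let $k$ be a perfect field of characteristic $2$. Then $H_{g,n}$ is
unirational over $k$ for all $g\geq 2$ and $n\geq 0$. If $n\geq g+2$,
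there is a dominant rational map
$\PP^{2g-1+n}\dashrightarrow H_{g,n}$ over $k$ which is purely
inseparable.
\end{theorem}

The reason is a group structure that has no counterpart in odd
characteristic. After the branch divisor and the images of the marked
points in $\PP^1$ have been fixed, the remaining data satisfy additive
equations, so two pointed curves can be added.

\begin{theorem}
\label{thm:intro_group}
Let $k$ be a perfect field of characteristic $2$, and let $g\geq 2$
and $n\geq g+2$. There is a purely transcendental extension $K/k$ of
transcendence degree $n+g-2$, and a smooth connected commutative
unipotent group $G$ of dimension $g+1$ over $K$, such that
$k(H_{g,n})\cong K(G)$. As a variety, $G$ becomes isomorphic to
$\A^{g+1}$ over $K^{1/2^e}$, where $e=\max\{0,n-g-3\}$.
\end{theorem}

Unirationality does not usually pass to special subvarieties, but here
it holds on every ramification stratum. In this form the statement
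makes sense for all primes. Fix positive integers $d_1,\ldots,d_r$
prime to $p$, and consider the Artin--Schreier curves $w^p-w=f(x)$,
where $f$ is a rational function with exactly $r$ poles, of orders
$d_1,\ldots,d_r$. These curves have genus
\begin{equation}
\label{eq:genus}
g=\frac{p-1}{2}\Big(-2+\sum_{j=1}^r(d_j+1)\Big).
\end{equation}

\begin{theorem}
\label{thm:intro_AS}
Let $k$ be algebraically closed of characteristic $p>0$, and suppose
that $g\geq 2$ in \eqref{eq:genus}. For every $n\geq 0$, the closure
in $M_{g,n}$ of the set of $n$-pointed Artin--Schreier curves with
pole orders $d_1,\ldots,d_r$ is irreducible and unirational.
\end{theorem}

These results do not decide Sawin's question about $\overline{M}_g$,
and they say nothing about $H_{g,n}$ in odd characteristic. The tools
are elementary and classical. That a smooth connected unipotent group
becomes an affine space over a perfect field goes back to Rosenlicht
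\cite{Rosenlicht}; see \cite{Russell} for the one-dimensional case
over imperfect fields. Fiber products of Artin--Schreier covers,
indexed by $\F_p$-vector spaces of functions, were used by van der
Geer and van der Vlugt \cite{GV}. The unpointed strata in
Theorem~\ref{thm:intro_AS} were studied by Pries and Zhu \cite{PZ}.
Our contribution is to apply these tools with the coefficients of the
curve as the variables and the positions of the marked points as
constants.

Section~\ref{sect:prelim} recalls the equations of hyperelliptic
curves and gives a normal form for pointed ones.
Section~\ref{sect:elimination} contains an algorithm that solves
systems of Artin--Schreier equations. We prove
Theorems~\ref{thm:intro_main} and \ref{thm:intro_group} in
Section~\ref{sect:hyperelliptic}, together with two consequences.
Theorem~\ref{thm:intro_AS} is proved in Section~\ref{sect:AS}.

\section{Preliminaries}
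\label{sect:prelim}

\noindent\textbf{Notation:}
The ground field $k$ is perfect of characteristic $p>0$, and $p=2$ in
this section. We write $M_{g,n}$ for the coarse moduli space of smooth
curves of genus $g$ with $n$ distinct ordered points. We write
$H_{g,n}\subseteq M_{g,n}$ for the locus where the curve is
hyperelliptic, with its reduced structure.

\subsection{Inseparable parametrizations}

\begin{definition}
A dominant rational map $Y\dashrightarrow X$ of varieties of the same
dimension is \textit{purely inseparable} if the finite extension
$k(Y)/k(X)$ is purely inseparable. Birational maps are included.
\end{definition}

If $K=k(t_1,\ldots,t_N)$ is purely transcendental over $k$, then so is
\begin{equation}
\label{eq:roots}
K^{1/p^e}=k\big(t_1^{1/p^e},\ldots,t_N^{1/p^e}\big),
\end{equation}
because $k$ is perfect. Thus we may extract $p$th roots of parameters
freely when constructing a parametrization.

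\subsection{Equations of hyperelliptic curves}

We use the following standard facts; see \cite[Section 7.4]{Liu}. Let
$C$ be a smooth, geometrically hyperelliptic curve of genus $g\geq 2$
over a field $F$ of characteristic $2$, and suppose that $C$ has an
$F$-point. Then $C$ has a separable map of degree $2$ to $\PP^1_F$,
which is unique up to $\mathrm{PGL}_2(F)$. Given this map, $C$ is
defined in the weighted projective plane $\PP(1,1,g+1)$ by an equation
\begin{equation}
\label{eq:hyp}
y^2+h(X,Z)\,y=f(X,Z),
\end{equation}
where $h\neq 0$ and $f$ are binary forms over $F$ of degrees $g+1$ and
$2g+2$. The branch points are the zeros of $h$. The coordinate $y$ is
unique up to substitutions $y\mapsto\lambda y+R(X,Z)$, where
$\lambda\in F^*$ and $R$ is a form of degree $g+1$. Such a
substitution replaces $(h,f)$ by
$$(\lambda h,\ \lambda^2f+\lambda hR+R^2).$$

\subsection{A normal form for pointed curves}

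We call a pointed hyperelliptic curve $(C,P_1,\ldots,P_n)$
\textit{admissible} if the images of the $P_i$ in $\PP^1$ are distinct
and none of them is a branch point. On each curve this is a nonempty
open condition on the marked points, so admissible curves are dense in
$H_{g,n}$.

\begin{lemma}
\label{lem:normal}
Let $n\geq g+2$, and let $(C,P_1,\ldots,P_n)$ be admissible over a
field $F$ of characteristic $2$. It has a unique presentation by an
equation \eqref{eq:hyp} and points $P_i=(v_i,y_i)$, with $v_i\in F^2$
and $y_i\in F$, such that:
\begin{enumerate}
\item $v_1=(0,1)$, $v_2=(1,1)$, $v_3=(1,0)$, and $v_i=(x_i,1)$ for
$i\geq 4$;
\item $h(1,0)=1$;
\item $y_1=\cdots=y_{g+2}=0$.
\end{enumerate}
Moreover, the pointed curve has no nontrivial automorphisms.
\end{lemma}

\begin{proof}
Condition (1) determines the map to $\PP^1$. Since $v_3$ is not a
branch point, exactly one value of $\lambda$ achieves (2). A binary
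form of degree $g+1$ can be given arbitrary values at
$v_1,\ldots,v_{g+2}$, and it is determined by these values. Hence
exactly one $R$ achieves (3). The coordinates themselves are thus
determined by the pointed curve. Every automorphism therefore
preserves them and is the identity.
\end{proof}

\section{Solving Artin--Schreier systems}
\label{sect:elimination}

In this section, $K$ is any field of characteristic $p>0$. We show
that a system of Artin--Schreier equations with independent linear
right-hand sides defines a form of affine space. The important point
is that the number of equations may be arbitrarily large compared with
the dimension.

\begin{proposition}
\label{prop:eliminate}
Let $\ell_1,\ldots,\ell_m$ be linear forms in $u=(u_1,\ldots,u_s)$
with coefficients in $K$, and suppose that they are linearly
independent over $\F_p$. Let $b_1,\ldots,b_m\in K$, and define
$T\subseteq\A^{s+m}_K$ by
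\begin{equation}
\label{eq:system}
w_i^p-w_i=\ell_i(u)+b_i,\qquad 1\leq i\leq m.
\end{equation}
Then $T$ is isomorphic to $\A^s$ over $K^{1/p^e}$, where
$e=\max\{0,m-1\}$. In particular, $T$ is smooth and geometrically
integral.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For $m\geq 1$
we have $\ell_1\neq 0$, so after a linear change of coordinates we may
assume that $\ell_1=u_1$. The first equation eliminates this variable:
$$u_1=w_1^p-w_1-b_1.$$
This proves the case $m=1$ with no field extension.

Suppose that $m\geq 2$. For $i\geq 2$, write
$\ell_i=\alpha_iu_1+\ell_i^\circ(u_2,\ldots,u_s)$. Over $K^{1/p}$ we
make the invertible change of variables
$$w_i'\coloneqq w_i-\alpha_i^{1/p}w_1,\qquad 2\leq i\leq m.$$
Substituting for $u_1$ in the $i$th equation gives
\begin{align*}
(w_i')^p-w_i'
&=\alpha_i(w_1^p-w_1-b_1)+\ell_i^\circ+b_i
  -\alpha_iw_1^p+\alpha_i^{1/p}w_1\\
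&=\ell_i'+(b_i-\alpha_ib_1),
\end{align*}
where
$$\ell_i'\coloneqq(\alpha_i^{1/p}-\alpha_i)\,w_1
+\ell_i^\circ(u_2,\ldots,u_s).$$
Thus, over $K^{1/p}$, the scheme $T$ is given by $m-1$ equations of
the shape \eqref{eq:system}. Their right-hand sides involve the $s$
variables $w_1,u_2,\ldots,u_s$.

It remains to check that $\ell_2',\ldots,\ell_m'$ are independent over
$\F_p$. Suppose that $\sum_{i\geq 2}\epsilon_i\ell_i'=0$ with
$\epsilon_i\in\F_p$, and put $\alpha=\sum_{i\geq2}\epsilon_i\alpha_i$.
The coefficient of $w_1$ gives $\alpha^{1/p}=\alpha$, so
$\alpha\in\F_p$. The other coefficients give
$\sum_{i\geq2}\epsilon_i\ell_i^\circ=0$. Therefore
$\sum_{i\geq2}\epsilon_i\ell_i=\alpha\ell_1$. This is a relation over
$\F_p$ among the original forms, so all $\epsilon_i$ vanish. The
induction hypothesis over $K^{1/p}$ completes the proof.
\end{proof}

\begin{example}
\label{ex:two}
Let $p=2$ and $a\in K\setminus\F_2$. Consider the curve
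$$w_1^2+w_1=u,\qquad w_2^2+w_2=au.$$
The algorithm produces the coordinate $t=w_2+\sqrt{a}\,w_1$, in terms
of which
$$w_1=\frac{t^2+t}{a+\sqrt a},\qquad
w_2=t+\sqrt a\,w_1,\qquad u=w_1^2+w_1.$$
For $a\in\F_2$ the curve is disconnected, so the independence
hypothesis cannot be dropped.
\end{example}

\section{Unirationality of the hyperelliptic locus}
\label{sect:hyperelliptic}

We return to characteristic $2$. Fix $g\geq 2$ and $n\geq g+2$. We
first build a parameter space for the normal forms of
Lemma~\ref{lem:normal}.

Let $B$ be the space of tuples $(h,x_4,\ldots,x_n)$ such that $h$ is a
binary form of degree $g+1$ with $h(1,0)=1$, the vectors $v_i$ of
Lemma~\ref{lem:normal}(1) give distinct points of $\PP^1$, and
$h(v_i)\neq 0$ for all $i$. This is a nonempty open subset of an
affine space of dimension $(g+1)+(n-3)=n+g-2$. Put $K\coloneqq k(B)$.

By Lemma~\ref{lem:normal}(3), the form $f$ vanishes at
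$v_1,\ldots,v_{g+2}$. Hence $f=Qu$, where
$$Q\coloneqq XZ(X-Z)\prod_{i=4}^{g+2}(X-x_iZ)$$
and $u$ is a binary form of degree $g$. We view $u$ as a point of
$\A^{g+1}$. With $w_i\coloneqq y_i/h(v_i)$, the remaining marked
points lie on the curve exactly when
\begin{equation}
\label{eq:group}
w_i^2+w_i=\frac{Q(v_i)}{h(v_i)^2}\,u(v_i),\qquad g+3\leq i\leq n.
\end{equation}
Let $Y\subseteq B\times\A^{g+1}\times\A^{n-g-2}$ be defined by
\eqref{eq:group}, and let $G$ be its generic fiber over $B$. The
equations are additive in $(u,w)$. Thus $G$ is a closed subgroup
scheme of a vector group over $K$, and so it is commutative and
unipotent.

\begin{claim}
\label{clm:independent}
The right-hand sides of \eqref{eq:group}, viewed as linear forms in
$u$ over $K$, are linearly independent over $\F_2$.
\end{claim}

\begin{proof}
Let $K_0\subseteq K$ be generated over $k$ by $x_4,\ldots,x_{g+2}$ and
the coefficients of $h$. At $u=Z^g$, the $i$th linear form takes the
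value $c(x_i)$, where
$$c(x)\coloneqq\frac{Q(x,1)}{h(x,1)^2}\in K_0(x).$$
The numerator has degree $g+1$ and the denominator has degree $2g+2$,
so $c$ is nonconstant. The elements $x_{g+3},\ldots,x_n$ are
algebraically independent over $K_0$. Hence so are
$c(x_{g+3}),\ldots,c(x_n)$, and in particular they satisfy no linear
relation over $\F_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro_group}]
By Claim~\ref{clm:independent}, we may apply
Proposition~\ref{prop:eliminate} with $s=g+1$ and $m=n-g-2$. It shows
that $G$ is smooth and geometrically integral, and that it becomes
$\A^{g+1}$ over $K^{1/2^e}$.

The scheme $Y$ is finite \'etale over $B\times\A^{g+1}$. It is
therefore smooth, and each of its components dominates $B$. As $G$ is
geometrically integral, so is $Y$, and $k(Y)=K(G)$.

Let $Y^\circ\subseteq Y$ be the open subset where the curve
$y^2+hy=Qu$ is smooth. It carries a family of admissible pointed
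curves, which gives a morphism $\mu\colon Y^\circ\to H_{g,n}$. By
Lemma~\ref{lem:normal}, every admissible curve over an algebraically
closed field comes from exactly one point of $Y^\circ$. Hence
$Y^\circ$ is nonempty, $\mu$ is dominant, and $H_{g,n}$ is
geometrically irreducible.

Finally, admissible curves have no nontrivial automorphisms. The
generic point of $H_{g,n}$ is thus represented by a pointed curve over
the field $F=k(H_{g,n})$ itself. Its normal form is an $F$-point of
$Y^\circ$, which gives a rational inverse of $\mu$. Therefore
$k(H_{g,n})\cong k(Y)=K(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro_main}]
For $n\geq g+2$, Theorem~\ref{thm:intro_group} gives a finite purely
inseparable extension
$$k(H_{g,n})=K(G)\subseteq K^{1/2^e}(G)
\cong K^{1/2^e}(t_1,\ldots,t_{g+1}).$$
By \eqref{eq:roots}, the last field is purely transcendental over $k$,
of transcendence degree $(n+g-2)+(g+1)=2g-1+n$. This is the required
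parametrization. For $n<g+2$, the map $H_{g,g+2}\to H_{g,n}$ which
forgets points is dominant, so $H_{g,n}$ is unirational as well.
\end{proof}

We record a geometric and an arithmetic consequence.

\begin{corollary}
In characteristic $2$, for all $g\geq 2$ and $m\geq 0$, the moduli
space of tuples $(C,L_1,\ldots,L_m)$, where $C$ is hyperelliptic of
genus $g$ and the $L_j$ are line bundles of degree zero on $C$, is
unirational.
\end{corollary}

\begin{proof}
Label the marked points of a curve in $H_{g,mg+1}$ as $P_0$ and
$P_{ji}$, where $1\leq j\leq m$ and $1\leq i\leq g$. Set
$L_j=\mathcal{O}_C(P_{j1}+\cdots+P_{jg}-gP_0)$. The Abel--Jacobi map
$C^g\to\mathrm{Pic}^0(C)$ is surjective, so this defines a dominant
map from the unirational variety $H_{g,mg+1}$.
\end{proof}

Concei\c{c}\~ao, Ulmer and Voloch \cite{CUV} showed that the number of
rational points on non-isotrivial curves of fixed genus over
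$\F_p(t)$ can be unbounded. For hyperelliptic curves in characteristic
two, such examples are dense in moduli, together with their points.

\begin{corollary}
For all $g\geq 2$ and $n\geq 0$, the non-isotrivial hyperelliptic
curves of genus $g$ over $\F_2(t)$, marked with $n$ distinct
$\F_2(t)$-points, are Zariski dense in $H_{g,n}\otimes\F_2(t)$.
\end{corollary}

\begin{proof}
We may assume that $n\geq g+2$. Take a dominant map
$\A^N\dashrightarrow Y^\circ$ over $\F_2$. Choose a nonconstant
rational function on $H_{g,0}$, and write its pullback to $\A^N$ as a
quotient $A_1/A_2$ of polynomials over $\F_2$. Let $U\subseteq\A^N$ be
a nonempty open set on which these maps are defined and
$A_1A_2(A_1-A_2)\neq 0$. Since $\F_2(t)$ is infinite, $U(\F_2(t))$ is
dense in $\A^N_{\F_2(t)}$. Each of its points gives a pointed curve
over $\F_2(t)$ on which the chosen function takes a value outside
$\F_2$. That value is transcendental over $\F_2$, so the curve is not
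isotrivial.
\end{proof}

\section{Artin--Schreier curves in every characteristic}
\label{sect:AS}

In this section, $k$ is algebraically closed of characteristic $p>0$,
and $d_1,\ldots,d_r$ are as in Theorem~\ref{thm:intro_AS}. We may move
the first pole of $f$ to $\infty$, and remove the constant term of $f$
by translating $w$. Every curve in question then has the form
\begin{equation}
\label{eq:AS}
w^p-w=f(x)\coloneqq\sum_{a=1}^{d_1}u_{1a}x^a
+\sum_{j=2}^r\sum_{a=1}^{d_j}\frac{u_{ja}}{(x-z_j)^a}.
\end{equation}
Let $S$ be the space of parameters $(z,u)$ for which the $z_j$ are
distinct and all the leading coefficients $u_{jd_j}$ are nonzero. It
is an open subset of an affine space.

\begin{claim}
\label{clm:family}
The smooth projective models of the curves \eqref{eq:AS} form a smooth
projective family $\mathcal{C}\to S$ with geometrically connected
fibers.
\end{claim}

\begin{proof}
Let $\mathcal{C}$ be the normalization of $\PP^1\times S$ in the
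extension defined by \eqref{eq:AS}. It is \'etale over $\PP^1\times S$
away from the poles of $f$. Near the $j$th pole we have
$f=\eta\,\xi^{-d_j}$, where $\xi$ is a relative coordinate and $\eta$
is a unit. Since $p\nmid d_j$, we can extract a $d_j$th root of $\eta$
\'etale locally and absorb it into $\xi$. The cover is then the
pullback of the fixed cover $w^p-w=\xi^{-d_j}$ of the $\xi$-line.
Normalization commutes with smooth base change, so $\mathcal{C}$ is
smooth over $S$. Its fibers are geometrically connected because the
cover is totally ramified over each pole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro_AS}]
By Claim~\ref{clm:family}, the $n$-fold fiber power $\mathcal{C}^n_S$
is irreducible. The complement of the diagonals maps onto the set of
pointed curves in the statement. It therefore suffices to prove that
$\mathcal{C}^n_S$ is unirational.

This variety is birational to the one defined by
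$$w_i^p-w_i=f(x_i),\qquad 1\leq i\leq n.$$
Put $K=k(z_2,\ldots,z_r,x_1,\ldots,x_n)$. Over $K$, the right-hand
sides are linear forms in the variables $u_{ja}$. The coefficient of
$u_{11}$ in the $i$th form is $x_i$, so the forms are linearly
independent over $\F_p$. By Proposition~\ref{prop:eliminate}, the
function field of $\mathcal{C}^n_S$ is contained in a purely
transcendental extension of $K^{1/p^e}$ for some $e$. By
\eqref{eq:roots}, this extension is purely transcendental over $k$.
\end{proof}

The curves \eqref{eq:AS} have $p$-rank $(r-1)(p-1)$, and the
irreducible components of the $p$-rank strata of the Artin--Schreier
locus correspond to the possible pole orders \cite[Theorem 1.1]{PZ}.
For $p=2$, Theorem~\ref{thm:intro_AS} thus shows that every
irreducible component of every $2$-rank stratum of $H_{g,n}$ is
unirational.

In odd characteristic, the equations $y_i^2=f(x_i)$ of a pointed
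hyperelliptic curve are not additive, and the argument of
Section~\ref{sect:hyperelliptic} does not apply.

\end{document}
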